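\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\centerline{\Large\bf Noether Charge and the Second Law}
\vskip 0.1in
\centerline{\Large\bf in Palatini Theories of Gravity}
\vskip .7in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf\large Abstract}
\vskip 0.3in
\noindent
The Noether charge entropy of Palatini gravity is extended to black holes that change with time. For an arbitrary covariant Lagrangian a local entropy is constructed that equals the Noether charge entropy in equilibrium. Under a nondegeneracy condition it is shown to obey the first and second laws to first order in perturbations, if it is evaluated on surfaces that are displaced from the event horizon of the metric. This removes a known obstruction due to tensor fields of rank two and higher. For Lagrangians that are arbitrary functions of the symmetric Ricci tensor and of scalar fields the second law is proved without approximation, on the event horizon of the metric defined by the connection. The proof covers all matter obeying the null energy condition and assumes the matrix analogue of $f'(R)>0$. Exact solutions show that the entropy can decrease on the event horizon of the spacetime metric.
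\newpage

\section{Introduction}
Theories of gravity in which the connection is independent of the metric have been widely studied as models of dark energy and of regions of high curvature. For most Lagrangians this Palatini variation produces a connection that is not the Christoffel connection of the metric. It is then not obvious which geometry governs the thermodynamics of a black hole.

Vollick \cite{Vo1} applied the Noether charge method \cite{Wa1,Wa2} to these theories (see also \cite{Fa1}). For $f(R)$ Lagrangians he found
\begin{equation}
S=\left(\frac{f'_{\Sigma}}{f'_{\infty}}\right)\frac{A}{4G_N}\; ,\qquad G_N=\frac{G}{f'_{\infty}}\; ,
\label{Vollick}
\end{equation}
provided that $f'$ is constant on the bifurcation surface $\Sigma$. This reduces to $A/4G_N$ for conformally invariant matter. He also treated dilaton theories and vacuum theories built from the Ricci tensor. These results concern stationary black holes and leave open whether the entropy increases.

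The second law is known to hold in theories that are conformally related to general relativity \cite{Ja1}, and Palatini $f(R)$ gravity is of this type. It has also been established within a derivative expansion \cite{Ho1}. For general Lagrangians Wall \cite{Wall} constructed a local entropy that increases to first order about a stationary black hole, and this has been extended to include vector fields \cite{Bi1,WY}. However, Yan \cite{Yan} found that tensor fields of higher rank add a term of indefinite sign that spoils the argument, and he proposed that this term be required to vanish. An independent connection is equivalent to a tensor field of rank three, so Palatini theories meet this obstruction. The entropy of Hollands, Wald and Zhang \cite{HWZ} avoids it \cite{VY}, but that entropy is built from the Killing vector of the background as well as from the fields.

In this paper I show that the obstruction can be removed by changing the location of the horizon. For an arbitrary Lagrangian, subject to a nondegeneracy condition, each cut $v=V(x)$ of the horizon determines a displaced surface whose entropy is, to first order,
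\begin{equation}
\tilde{S}[V]=S_W(\Sigma)+2\pi\int dA\int_0^{\infty}\min\left(v,V(x)\right)T_{vv}\,dv\; .
\label{main}
\end{equation}
Here $v$ is an affine parameter, $S_W$ is the Noether charge entropy and $T_{\mu\nu}$ describes the infalling matter. This increases with $V$ if $T_{vv}\geq 0$. That a redefinition of the metric would move the horizon was pointed out in \cite{WY,Bh1}, where its effect on the second law was left as an open question.

For Lagrangians built from the Ricci tensor, which include all of the examples in \cite{Vo1}, I prove an exact second law. These theories can be written as Einstein's equations for a second metric $h_{\mu\nu}$ with a nonlinearly modified source \cite{Af1}. What has to be shown is that the modified source inherits the null energy condition. Delsate and Steinhoff \cite{De1} showed this for perfect fluids in Born-Infeld gravity. Here it is shown for the whole class of Lagrangians and for any energy-momentum tensor.

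Section 2 contains the derivation of (\ref{main}) and section 3 the exact second law. Section 4 treats Born-Infeld gravity, solutions in which the change of horizon is unavoidable, and theories with a propagating connection.

\section{Noether Charge and the Second Law}
Let the Lagrangian $D$-form ${\bf L}=L\boldsymbol{\epsilon}$, with $D>2$, be any smooth covariant function of $g_{\mu\nu}$, the curvature and torsion of $\Gamma^{\alpha}_{\mu\nu}$, tensor matter fields $\psi$, and finitely many of their covariant derivatives. The matter may couple to the connection. The difference $\Delta^{\alpha}{}_{\mu\nu}$ between $\Gamma^{\alpha}_{\mu\nu}$ and the Christoffel connection is a tensor, so the formalism of \cite{Wa2,Wa3} applies to the variables $\Phi=(g,\Delta,\psi)$. With $\delta{\bf L}={\bf E}\cdot\delta\Phi+d{\bf\Theta}$, the Noether current of a vector field $\xi^{\mu}$ can be written, for any field configuration, as \cite{Wa3}
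\begin{equation}
{\bf J}={\bf\Theta}(\Phi,L_{\xi}\Phi)-\xi\cdot{\bf L}=d{\bf Q}+\xi^{\mu}{\bf C}_{\mu}\; .
\end{equation}
The form ${\bf C}_{\mu}$ is dual to a tensor ${\cal T}_{\mu\nu}$, which is $2/\sqrt{-g}$ times the variational derivative of the action with respect to $g^{\mu\nu}$, plus terms proportional to the other field equations. It vanishes on solutions. If a solution is perturbed by external matter that couples only to the metric, with a first order energy-momentum tensor $T_{\mu\nu}$, then $\delta{\cal T}_{\mu\nu}=T_{\mu\nu}$.

Now consider a solution containing a black hole with a bifurcate Killing horizon, surface gravity $\kappa>0$ and a compact bifurcation surface $\Sigma$. All fields are taken to be smooth on the horizon, including $\Sigma$, and to satisfy $L_{\xi}\Phi=0$, where $\xi^{\mu}$ is the horizon Killing vector. In Gaussian null coordinates
\begin{equation}
ds^2=2\,du\,dv+u^2\alpha\,dv^2+2u\beta_i\,dv\,dx^i+\gamma_{ij}dx^idx^j\; ,\qquad
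\xi=\kappa(v\partial_v-u\partial_u)\; .
\label{GNC}
\end{equation}
The future horizon is $u=0$, $v\geq 0$. Its cuts of constant $v$ will be denoted by $\Sigma_v$, with $\Sigma_0=\Sigma$. The perturbed metric is written in the same form, with its event horizon at $u=0$, and $\xi^{\mu}$ is held fixed.

For any variation $\delta\Phi$, whether or not it solves the field equations, one has $\delta{\bf J}=d(\xi\cdot{\bf\Theta})$ on this background. Thus $d(\delta{\bf Q}-\xi\cdot{\bf\Theta})=-\xi^{\mu}\delta{\bf C}_{\mu}$. Define
\begin{equation}
H(v)=\int_{\Sigma_v}\left(\delta{\bf Q}-\xi\cdot{\bf\Theta}\right)\; ,\qquad
e(v)=\int_{\Sigma_v}\delta{\cal T}_{vv}\,dA\; .
\end{equation}
With the usual orientations \cite{Wa2,HWZ} these satisfy
\begin{equation}
H'=\kappa v\,e\; ,\qquad H(0)=\frac{\kappa}{2\pi}\delta S_W(\Sigma)\; ,
\label{H}
\end{equation}
where a prime on a function of $v$ denotes $d/dv$. The Noether charge entropy is
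\begin{equation}
S_W=-2\pi\int E^{\alpha\beta\mu\nu}\epsilon_{\alpha\beta}\epsilon_{\mu\nu}\,dA\; ,
\label{SW}
\end{equation}
where $\epsilon_{\mu\nu}$ is the binormal and $E^{\alpha\beta\mu\nu}$ is the Euler derivative of $L$ with respect to the Riemann tensor of $g_{\mu\nu}$.

The second equation in (\ref{H}) does not require the linearized field equations either. It follows from the decomposition ${\bf Q}={\bf W}_{\mu}\xi^{\mu}+{\bf X}^{\mu\nu}\tilde{\nabla}_{[\mu}\xi_{\nu]}+{\bf Y}(\Phi,L_{\xi}\Phi)+d{\bf Z}$ of \cite{Wa2}, where $\tilde{\nabla}$ is compatible with $g_{\mu\nu}$. On $\Sigma$ the first term vanishes and the second integrates to $\kappa S_W/2\pi$ for every metric of the form (\ref{GNC}). The variation of the third is $L_{\xi}{\bf Y}(\Phi,\delta\Phi)$, which integrates to zero.

The structure of $e(v)$ can be found with the boost weight method of \cite{Wall}. Let $y$ run over the values at $u=0$ of $\alpha$, $\beta_i$, $\gamma_{ij}$, the components of $\Delta$ and $\psi$, and the $u$ derivatives of all of these. When the field equations are not imposed the $\delta y$ are arbitrary functions of $(v,x^i)$. By a local expression I will mean a covariant expression on the cuts, built from finitely many of the $y$ and their $v$ and $x^i$ derivatives, with no explicit dependence on the coordinates.

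The weight $w$ of such an expression describes its scaling under $v\rightarrow av$, $u\rightarrow u/a$. A lower $v$ index or upper $u$ index contributes $+1$, a lower $u$ index or upper $v$ index contributes $-1$, and $\alpha$, $\beta_i$ and $\gamma_{ij}$ have weight zero. On the background horizon an expression $X$ of weight $w$ satisfies $(v\partial_v+w)X=0$. Since it is smooth at $v=0$,
\begin{equation}
X=0\quad (w>0)\; ,\qquad X=v^{-w}X_0(x)\quad (w\leq 0)\; .
\label{weight}
\end{equation}

Now linearize ${\cal T}_{vv}$, which has weight two. Integrating by parts over the cut, and using the Leibniz rule to move all $v$ derivatives to the outside, gives a finite sum
\begin{equation}
-2\pi e=\sum_{n\geq 0}\frac{d^n}{dv^n}\int_{\Sigma_v}\sum_y c_{y,n}\,\delta y\,dA\; ,
\label{expand}
\end{equation}
where $c_{y,n}$ is the background value of a local expression of weight $2-w_y-n$. If the $\delta y$ have compact support in $v>0$ then so does $H$, and (\ref{H}) gives $\int ve\,dv=0$. Only the terms with $n=0$ and $n=1$ contribute to this integral. Since the $\delta y$ are arbitrary,
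\begin{equation}
c_{y,1}=v\,c_{y,0}\; .
\end{equation}
In addition, (\ref{weight}) shows that $c_{y,0}=0$ unless $w_y\geq 2$. Therefore every variation satisfies
\begin{equation}
I''+vp'+2p=-2\pi e\; ,
\label{focus}
\end{equation}
where
\begin{equation}
p=\int_{\Sigma_v}P\,dA\; ,\qquad P=\sum_{w_y\geq 2}c_{y,0}\,\delta y\; ,
\label{P}
\end{equation}
and
\begin{equation}
I=\sum_{n\geq 2}\frac{d^{n-2}}{dv^{n-2}}\int_{\Sigma_v}\sum_y c_{y,n}\,\delta y\,dA
=\int_{\Sigma_v}\sum_{y,m}N_{y,m}\,\partial_v^m\delta y\,dA\; .
\end{equation}
The last equality defines local expressions $N_{y,m}$ of weight $-w_y-m$. The variables in (\ref{P}) vanish on the background, so $P$ is the first order value of the local expression $\sum c_{y,0}\,y$.

Equation (\ref{focus}) is an integrated form of the focusing equation of \cite{Yan}, and $vp'+2p$ is the indefinite term found there. It is absent if the only fields are the metric, scalars and vectors. In a Palatini theory it can contain, for example, $\Delta^u{}_{vv}$, $\Delta^i{}_{vv}$ and $\Delta^u{}_{vi}$.

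Next I show that $I$ is the variation of a local functional. Multiplying (\ref{focus}) by $v$ and using (\ref{H}) shows that the two sides of
\begin{equation}
\frac{2\pi}{\kappa}H=I-vI'-v^2p
\label{HI}
\end{equation}
differ by a constant. This constant depends only on $\delta\Phi$ near any one cut. It is therefore unchanged if $\delta\Phi$ is smoothly switched off at larger $v$, and so it is zero. Setting $v=0$ gives $I(0)=\delta S_W(\Sigma)$.

The variation of (\ref{SW}) on a general cut can be written as
\begin{equation}
\delta S_W(\Sigma_v)=\int_{\Sigma_v}\sum_{y,m}K_{y,m}\,\partial_v^m\delta y\,dA\; ,
\end{equation}
with local coefficients of weight $-w_y-m$. The $\partial_v^m\delta y$ are arbitrary on $\Sigma$, so $K_{y,m}=N_{y,m}$ there. If $w_y+m=0$ both coefficients are independent of $v$ and so agree on the whole horizon. If $w_y+m<0$ both vanish. Now define
\begin{equation}
S=S_W+\int\sum_{w_y+m>0}\left(N_{y,m}-K_{y,m}\right)\partial_v^m y\,dA\; .
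\label{S}
\end{equation}
The factors $\partial_v^my$ in this sum vanish on the background. Thus $S=S_W$ on the stationary horizon, and $\delta S(\Sigma_v)=I(v)$.

The functional (\ref{S}) can be evaluated on any nearby surface with a given outgoing null normal, by using the Gaussian null coordinates built on that surface. Since it has weight zero it is unchanged by a constant rescaling of the normal. Consider the surface $u=\zeta(x)$ at a fixed $v>0$, with its normal $k^{\mu}$ scaled so that $k^{\mu}\partial_{\mu}v=1$, and let $S_0(v,\zeta)$ be its entropy in the background. The flow of $\xi^{\mu}$ gives $S_0(v,\zeta)=S_0(1,v\zeta)$. Therefore
\begin{equation}
S_0(v,\zeta)=S_0(v,0)+v\int\sigma\,\zeta\,dA+O(\zeta^2)
\label{sigma}
\end{equation}
for a smooth function $\sigma(x)$. This function is the $v$ derivative of $\delta S_0/\delta\zeta$, so it is determined locally by the fields.

I will assume that $\sigma$ is not identically zero. This is the nondegeneracy condition, and it states that the cuts with $v>0$ are not extremal surfaces of $S$. For example, take $S=A/4G$ and a four dimensional Schwarzschild black hole of radius $r_s$. Then $r=r_s+\kappa uv$ and
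\begin{equation}
\sigma=\frac{1}{4Gr_s^2}\; .
\label{sigmaS}
\end{equation}

Now let $\zeta(v,x)$ be of first order, and let $\tilde{S}(v)$ be the entropy of the cuts of the hypersurface $u=\zeta(v,x)$ in the perturbed spacetime. The two first order changes add, so
\begin{equation}
\delta\tilde{S}=I+v\int\sigma\,\zeta\,dA
\label{tildeS}
\end{equation}
and
\begin{equation}
\tilde{S}''=I''+\left(v\frac{d}{dv}+2\right)\int\sigma\,\partial_v\zeta\,dA\; .
\end{equation}
The displacement has produced a term of exactly the same form as the indefinite term in (\ref{focus}). If $\sigma$ has no zeros, choose
\begin{equation}
\partial_v\zeta=\frac{P}{\sigma}\; ,\qquad \zeta\rightarrow 0\quad\mbox{as}\quad v\rightarrow\infty\; .
\label{zeta}
\end{equation}
If $\sigma$ has zeros, replace $P/\sigma$ by $\sigma p/\int\sigma^2dA$. In either case $\int\sigma\,\partial_v\zeta\,dA=p$, and when the perturbed field equations hold
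\begin{equation}
\tilde{S}''=-2\pi\int_{\Sigma_v}T_{vv}\,dA\; .
\label{concave}
\end{equation}

Any first order change in the entropy could be produced by some displacement. The significant point is that, when $\sigma$ has no zeros, the required displacement obeys a local equation in which neither $v$ nor $\xi^{\mu}$ appears explicitly. In fact (\ref{zeta}) states that $u=\zeta$ is, to first order, a null hypersurface of the metric
\begin{equation}
d\hat{s}^2=ds^2-\frac{2P}{\sigma}\,dv^2\; ,
\label{ghat}
\end{equation}
and like an event horizon it is fixed by a condition in the future. If $P=0$ it is the usual horizon.

As in \cite{Wall,Yan}, the black hole is assumed to settle down. The precise condition used here is that $v^w\delta X\rightarrow 0$ uniformly as $v\rightarrow\infty$ for every local expression $X$ of weight $w>0$. These are the components, in a frame carried along by $\xi^{\mu}$, of the quantities that vanish in equilibrium. It follows that $vI'\rightarrow 0$ and $v^2P\rightarrow 0$. Thus (\ref{zeta}) has a solution, $v\zeta\rightarrow 0$, and $\tilde{S}'\rightarrow 0$. Integrating (\ref{concave}) gives
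\begin{equation}
\tilde{S}'(v)=2\pi\int_v^{\infty}d\bar{v}\int_{\Sigma_{\bar v}}T_{vv}\,dA\; ,
\label{rate}
\end{equation}
which is nonnegative if the external matter obeys the null energy condition. Since $\tilde{S}(0)=S_W(\Sigma)$, a second integration gives (\ref{main}) for constant $V$.

Finally consider a general smooth cut $v=V(x)>0$. The parameter $\hat{v}=v/V(x)$ is also affine and vanishes on $\Sigma$, and the cut is $\hat{v}=1$. The late time condition still holds in the new coordinates. To see this, note that a new local expression of weight $w>0$ is a smooth function of $v$, $x^i$ and old expressions $X_j$ of weights $w_j$. By the argument leading to (\ref{weight}), its variation is a sum of terms $a_j(x)v^{w_j-w}\delta X_j$ with $w_j\geq w$. The construction can therefore be repeated with $\hat{v}$, provided that the corresponding $\sigma$ is not identically zero. Let $\tilde{S}[V]$ be the entropy of the resulting displaced surface at $\hat{v}=1$. Since
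\begin{equation}
\min(\hat{v},1)\,T_{\hat{v}\hat{v}}\,d\hat{v}=\min(v,V)\,T_{vv}\,dv\; ,
\end{equation}
equation (\ref{main}) follows.

Thus, to first order,
\begin{equation}
\tilde{S}[V_2]\geq\tilde{S}[V_1]\qquad\mbox{whenever}\qquad V_2(x)\geq V_1(x)\; .
\end{equation}
No condition has been placed on $P$, and no energy condition has been placed on the fields that appear in ${\bf L}$. The limit $V\rightarrow\infty$ of (\ref{main}) is the physical process first law
\begin{equation}
\frac{\kappa}{2\pi}\left[\tilde{S}(\infty)-S_W(\Sigma)\right]
=\int dA\int_0^{\infty}T_{\mu v}\,\xi^{\mu}\,dv=\delta E-\Omega_H^{(A)}\delta J_{(A)}\; ,
\end{equation}
where $\delta E$ and $\delta J_{(A)}$ are the energy and angular momenta carried in by the matter. In addition, (\ref{HI}) and (\ref{tildeS}) give
\begin{equation}
\frac{2\pi}{\kappa}H=\left(1-v\frac{d}{dv}\right)\delta\tilde{S}\; .
\end{equation}
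The left hand side is the variation of the entropy of \cite{HWZ}. Its relation to Wall's entropy, found there, therefore extends to tensor fields of any rank.

\section{Entropy in Ricci-Based Theories}
Consider a symmetric connection and the Lagrangian
\begin{equation}
L=\frac{1}{16\pi G}f\left(g^{\mu\nu},R_{(\mu\nu)},\varphi\right)+L_M\; ,
\label{LR}
\end{equation}
where $R_{\mu\nu}=R^{\alpha}{}_{\mu\alpha\nu}$, $f$ is any smooth scalar function, and $\varphi$ denotes any number of scalar fields. The matter Lagrangian $L_M$ contains the kinetic terms of these scalars and any other matter, and it is independent of $\Gamma^{\alpha}_{\mu\nu}$. In this section $T_{\mu\nu}$ is the full energy-momentum tensor of $L_M$ and is not assumed to be small.

Define $F^{\mu\nu}=\partial f/\partial R_{(\mu\nu)}$. Let ${\sf F}$, ${\sf R}$ and ${\sf T}$ be the matrices obtained from $F^{\mu\nu}$, $R_{(\mu\nu)}$ and $T_{\mu\nu}$ by moving one index with $g_{\mu\nu}$. They are self-adjoint with respect to $g_{\mu\nu}$. The invariance of $f$ under linear changes of basis gives \cite{Vo1}
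\begin{equation}
g^{\mu\alpha}\frac{\partial f}{\partial g^{\alpha\nu}}=F^{\mu\alpha}R_{(\alpha\nu)}\; .
\end{equation}
The left hand side is self-adjoint, so ${\sf FR}={\sf RF}$. The field equations for the metric and connection are
\begin{equation}
{\sf FR}-\frac{1}{2}f\,{\sf 1}=8\pi G\,{\sf T}
\label{FE}
\end{equation}
and
\begin{equation}
\nabla_{\alpha}\left[\sqrt{-g}F^{\mu\nu}\right]=0\; .
\label{FE2}
\end{equation}

I will assume that ${\sf F}$ has no eigenvalue in $(-\infty,0]$. For $f(R)$ theories this is the condition $f'>0$. The matrix ${\sf F}$ then has a principal square root ${\sf B}$, which depends smoothly on ${\sf F}$ and at each point is a real polynomial in ${\sf F}$ \cite{Hi1}. Thus ${\sf B}$ is invertible, is self-adjoint, and commutes with ${\sf R}$. None of these matrices has to be diagonalizable.

Define $h^{\mu\nu}=(\det{\sf F})^{-1/(D-2)}F^{\mu\nu}$, so that $\sqrt{-h}h^{\mu\nu}=\sqrt{-g}F^{\mu\nu}$. Its inverse $h_{\mu\nu}$ satisfies
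\begin{equation}
h({\sf B}X,{\sf B}Y)=(\det{\sf F})^{1/(D-2)}g(X,Y)
\end{equation}
for all vectors $X$ and $Y$. Therefore $h_{\mu\nu}$ is Lorentzian, and its null vectors are precisely the vectors $\ell={\sf B}k$ with $k$ null with respect to $g_{\mu\nu}$. A square root is used in the same way to relate the null cones of bimetric gravity \cite{Ba1}.

Equation (\ref{FE2}) makes the connection the Christoffel connection of $h_{\mu\nu}$, so that $R_{\mu\nu}=R_{\mu\nu}(h)$. From (\ref{FE}),
\begin{equation}
R_{\mu\nu}(h)\ell^{\mu}\ell^{\nu}=g({\sf B}k,{\sf RB}k)=g(k,{\sf FR}k)=8\pi G\,T_{\mu\nu}k^{\mu}k^{\nu}\; .
\label{NEC}
\end{equation}
Thus $h_{\mu\nu}$ satisfies the null convergence condition if and only if the matter satisfies the null energy condition of $g_{\mu\nu}$, even though the two metrics have different null cones.

Next consider the area $A_h$ measured with $h_{\mu\nu}$. For a surface of constant $x^a$, $a=0,1$, Jacobi's identity for complementary minors gives
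\begin{equation}
\det(h_{ij})=-\det\left(\sqrt{-h}h^{ab}\right)=-\det\left(\sqrt{-g}F^{ab}\right)\; .
\end{equation}
Dividing by the corresponding identity for $g_{\mu\nu}$ gives $(dA_h/dA)^2=\det(F^{ab})/\det(g^{ab})$. Let the surface be spacelike in both metrics, and let $k_{\mu}$ and $n_{\mu}$ be its null normals with respect to $g_{\mu\nu}$, with $k\cdot n=-1$. Then
\begin{equation}
S_h\equiv\frac{A_h}{4G}=\frac{1}{4G}\int\sqrt{\left(F^{\mu\nu}k_{\mu}n_{\nu}\right)^2-
\left(F^{\mu\nu}k_{\mu}k_{\nu}\right)\left(F^{\alpha\beta}n_{\alpha}n_{\beta}\right)}\;dA\; .
\label{Sh}
\end{equation}

The tensor $R_{\mu\nu}$ is the Ricci tensor of $g_{\mu\nu}$ plus terms built from $\Delta$ and its first derivatives. Equation (\ref{SW}) therefore gives
\begin{equation}
S_W=-\frac{1}{4G}\int F^{\mu\nu}k_{\mu}n_{\nu}\,dA\; .
\end{equation}
On a stationary horizon of the kind considered in section 2, (\ref{weight}) gives $F_{vv}=F_{vi}=0$. The horizon is then also null with respect to $h_{\mu\nu}$ (compare \cite{DJ}). Its generator is an eigenvector of ${\sf F}$, with an eigenvalue $\lambda$ that is positive by assumption. Thus in equilibrium
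\begin{equation}
S_h=S_W=\frac{1}{4G}\int_{\Sigma}\lambda\,dA\; .
\label{stationary}
\end{equation}
This holds in the presence of matter and rotation, and $\lambda$ need not be constant. It contains (\ref{Vollick}), where $\lambda=f'$, as well as the dilaton and vacuum results of \cite{Vo1}.

Now let the spacetime be far from equilibrium. I will use Hawking's area theorem in the following form \cite{Ch1}. Let ${\cal H}$ be a black hole event horizon in a smooth spacetime. Suppose that its generators are future complete and that the null convergence condition holds on ${\cal H}$. If $C_1$ and $C_2$ are the intersections of ${\cal H}$ with two achronal spacelike $C^2$ hypersurfaces, and $C_1$ lies in the causal past of $C_2$, then the area of $C_2$ is at least that of $C_1$. The horizon does not have to be smooth or connected.

By (\ref{NEC}) this theorem applies to the metric $h_{\mu\nu}$. Thus, in any smooth solution of (\ref{LR}) in which ${\sf F}$ has no eigenvalue in $(-\infty,0]$ and the matter obeys the null energy condition,
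\begin{equation}
S_h(C_2)\geq S_h(C_1)
\label{exact}
\end{equation}
for such sections of the event horizon of $h_{\mu\nu}$, provided that its generators are future complete. No expansion in the couplings or in the size of the perturbation has been made, so this includes the formation and merger of black holes.

Near a stationary black hole the horizon of $h_{\mu\nu}$ is a hypersurface $u=\zeta(v,x)$. Linearizing the condition that it be null gives
\begin{equation}
\partial_v\zeta=-\frac{\delta h_{vv}}{2h_{uv}}\; ,
\label{zetah}
\end{equation}
which has the same form as (\ref{zeta}). In $f(R)$ theories the two metrics are conformally related and $\zeta=0$.

\section{Additional Examples}
First consider Eddington-inspired Born-Infeld gravity \cite{Vo2}, for which
\begin{equation}
f=\frac{2}{\varepsilon}\left(\omega-1\right)\; ,\qquad \omega=\sqrt{\det({\sf 1}+\varepsilon{\sf R})}\; .
\end{equation}
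Here ${\sf F}=\omega({\sf 1}+\varepsilon{\sf R})^{-1}$, so $\varepsilon{\sf FR}=\omega{\sf 1}-{\sf F}$ and (\ref{FE}) becomes
\begin{equation}
{\sf F}={\sf 1}-8\pi G\varepsilon\,{\sf T}\; .
\end{equation}
In vacuum ${\sf F}={\sf 1}$, so $G_N=G$. The condition on ${\sf F}$ is that $8\pi G\varepsilon{\sf T}$ have no real eigenvalue greater than or equal to one. On a stationary horizon write ${\sf T}k=-\rho k$. Then (\ref{stationary}) gives
\begin{equation}
S=\frac{A}{4G_N}+2\pi\varepsilon\int_{\Sigma}\rho\,dA\; .
\end{equation}
For a Maxwell field in four dimensions $\rho=(E_{\perp}^2+B_{\perp}^2)/8\pi$, where $E_{\perp}$ and $B_{\perp}$ are the fields normal to $\Sigma$. The one-quarter law for conformally invariant matter therefore does not carry over from $f(R)$ theories.

The next example shows that (\ref{exact}) is false on the event horizon of $g_{\mu\nu}$. Take $D=4$ and let $f$ be a smooth function of the traces of powers of ${\sf R}$, with
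\begin{equation}
f=R+aR^2+bR_{(\mu\nu)}R^{(\mu\nu)}+\mbox{higher powers}\; ,\qquad b\neq 0\; .
\end{equation}
Born-Infeld gravity has $b=-\varepsilon/2$. Let $h_{\mu\nu}$ be the Vaidya metric with advanced time $t$ and mass $M(t)/G$, for which $R_{\mu\nu}=(2\dot{M}/r^2)\partial_{\mu}t\,\partial_{\nu}t$. Set $g_{\mu\nu}=h_{\mu\nu}+2bR_{\mu\nu}$, so that
\begin{equation}
ds^2=-\left(1-\frac{2M}{r}-\frac{4b\dot{M}}{r^2}\right)dt^2+2\,dt\,dr+r^2d\Omega^2\; .
\label{Vaidya}
\end{equation}
Since ${\sf R}^2=0$ and all of the traces vanish, $f=0$, ${\sf F}={\sf 1}+2b{\sf R}$ and $F^{\mu\nu}=h^{\mu\nu}$. Equations (\ref{FE}) and (\ref{FE2}) are then satisfied with $8\pi GT_{\mu\nu}=R_{\mu\nu}$. For $\dot{M}\geq 0$ this is null dust, which is traceless and obeys the null energy condition. The only eigenvalue of ${\sf F}$ is one. This solution was found for quadratic $f$ in \cite{Ma1}.

Let $M(t)=\mu(t/\tau)$, where $\mu(z)$ rises smoothly from $M_1>0$ at $z\leq 0$ to $M_2>M_1$ at $z\geq 1$. The event horizon of (\ref{Vaidya}) is the solution of
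\begin{equation}
2\dot{r}=1-\frac{2M}{r}-\frac{4b\dot{M}}{r^2}
\label{ray}
\end{equation}
with $r=2M_2$ for $t\geq\tau$. Indeed, no causal curve crosses this surface outward, while the outgoing radial rays outside it escape. In terms of $z=t/\tau$,
\begin{equation}
\frac{d(r^3)}{dz}=-6b\frac{d\mu}{dz}+\frac{3\tau}{2}\left(r^2-2\mu r\right)\; .
\end{equation}
For $\tau=0$ the solution is $r^3=8M_2^3+6b(M_2-\mu)$. If this is positive on $0\leq z\leq 1$, smooth dependence on the parameter $\tau$ gives
\begin{equation}
r(0)^3=8M_2^3+6b(M_2-M_1)+O(\tau)\; .
\label{r0}
\end{equation}

If $b>0$ and the pulse is short enough then $r(0)>2M_2$. The horizon is larger before the pulse than after it, for any values of the masses. If $b<0$, take $4M_2^2\leq|b|$. Then
\begin{equation}
8(M_2^3-M_1^3)<24M_2^2(M_2-M_1)\leq 6|b|(M_2-M_1)\; ,
\end{equation}
so (\ref{r0}) gives $0<r(0)<2M_1$ if $M_2-M_1$ and then $\tau$ are taken to be small. By (\ref{ray}) the horizon shrinks at all times $t<0$.

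For either sign of $b$ the area decreases between two spherical cuts that both lie in vacuum. Thus any entropy that equals $A/4G_N$ on such cuts, including $S_W$ and $S_h$, violates the second law on the event horizon of $g_{\mu\nu}$. On the horizon of $h_{\mu\nu}$ it is obeyed. The pulse or the black hole in these examples is no larger than $|b|^{1/2}$, so there is no conflict with the derivative expansion of \cite{Ho1}.

This solution also provides a check on section 2. Linearizing (\ref{ray}) about a black hole of radius $r_s=1/2\kappa$ gives
\begin{equation}
\delta\dot{r}=\kappa\left(\delta r-2\delta M\right)-\frac{2b}{r_s^2}\,\delta\dot{M}\; .
\label{lin}
\end{equation}
Set $v=e^{\kappa t}$, $I=\delta A/4G$ and $e(v)=\delta\dot{M}/(G\kappa^2v^2)$. The $t$ derivative of (\ref{lin}) is then (\ref{focus}), with $P=2\pi bT_{vv}/r_s^2$. Equations (\ref{sigmaS}) and (\ref{zeta}) give $\partial_v\zeta=8\pi GbT_{vv}$. Since $\delta h_{vv}=-16\pi GbT_{vv}$, this agrees with (\ref{zetah}), and the displaced surface is the horizon of $h_{\mu\nu}$.

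The indefinite term cannot in general be removed by a better choice of the local functional. For $b<0$ and $r_s^2=-b$ the required solution of (\ref{lin}) is $\delta r=2\delta M$. To first order the horizon of $g_{\mu\nu}$ is then stationary both before and after the pulse. Every local functional of weight zero has $I'=0$ in both regions, so $\int I''dv=0$, whereas $\int e\,dv>0$. Hence $p\neq 0$ in (\ref{focus}), whichever functional is used. The focusing condition proposed in \cite{Yan} thus fails in a theory that obeys an exact second law.

Finally, allow $L_M$ in (\ref{LR}) to depend on $R_{[\mu\nu]}=\partial_{[\mu}\Gamma^{\alpha}_{\nu]\alpha}$, for example through a Maxwell term. The connection then carries a propagating vector field, as is known for quadratic Lagrangians \cite{Bu1}. Equation (\ref{FE}) is unchanged if $T_{\mu\nu}$ includes the new terms. Since these involve only the trace of the connection, the equation for the connection takes the form
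\begin{equation}
\nabla_{\alpha}\left[\sqrt{-h}h^{\mu\nu}\right]=-(D-2)\sqrt{-h}\left(\delta^{\mu}_{\alpha}U^{\nu}+\delta^{\nu}_{\alpha}U^{\mu}\right)
\end{equation}
for some vector $U^{\mu}$, whose index will be lowered with $h_{\mu\nu}$. The unique symmetric solution is
\begin{equation}
\Gamma^{\alpha}_{\mu\nu}=\Gamma^{\alpha}_{\mu\nu}(h)+\delta^{\alpha}_{\mu}U_{\nu}+\delta^{\alpha}_{\nu}U_{\mu}-(D-1)h_{\mu\nu}U^{\alpha}\; ,
\end{equation}
which gives
\begin{equation}
R_{(\mu\nu)}=R_{\mu\nu}(h)-(D-1)(D-2)U_{\mu}U_{\nu}-(D-1)h_{\mu\nu}\nabla^{(h)}_{\alpha}U^{\alpha}\; .
\end{equation}
Equation (\ref{NEC}) is therefore replaced by
\begin{equation}
R_{\mu\nu}(h)\ell^{\mu}\ell^{\nu}=8\pi G\,T_{\mu\nu}k^{\mu}k^{\nu}+(D-1)(D-2)\left(U_{\mu}\ell^{\mu}\right)^2\; ,
\end{equation}
and the additional term is nonnegative. The tensor $R_{[\mu\nu]}$ does not contain the Riemann tensor of $g_{\mu\nu}$, so it does not contribute to $S_W$. Thus (\ref{stationary}) and (\ref{exact}) hold in these theories as well.

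\section{Conclusion}
In this paper I extended the Noether charge entropy of Palatini gravity to dynamical black holes. For an arbitrary covariant Lagrangian the local entropy (\ref{S}), evaluated on suitably displaced cuts of the horizon, was shown to satisfy
\begin{equation}
\tilde{S}[V]=S_W(\Sigma)+2\pi\int dA\int_0^{\infty}\min\left(v,V(x)\right)T_{vv}\,dv
\end{equation}
to first order. This contains the first and second laws, and it holds for tensor fields of any rank. It assumes that the black hole settles down and that the cuts are not extremal surfaces of the entropy. Each affine foliation determines one displaced hypersurface. I have not shown that, in a general theory, different foliations give the same hypersurface or that (\ref{ghat}) governs the propagation of any field.

For Lagrangians built from the Ricci tensor there is a single hypersurface, the event horizon of $h_{\mu\nu}$, and the entropy is
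\begin{equation}
S=\frac{1}{4G}\int\sqrt{\left(F^{\mu\nu}k_{\mu}n_{\nu}\right)^2-
\left(F^{\mu\nu}k_{\mu}k_{\nu}\right)\left(F^{\alpha\beta}n_{\alpha}n_{\beta}\right)}\;dA\; ,
\end{equation}
where $F^{\mu\nu}=\partial f/\partial R_{(\mu\nu)}$. This reduces to the results of \cite{Vo1} in equilibrium. It never decreases if the matter obeys the null energy condition, ${\sf F}$ has no eigenvalue in $(-\infty,0]$, and the generators are future complete. On the event horizon of $g_{\mu\nu}$ the same entropy can decrease, and in four dimensions this was shown for every nonzero coefficient of $R_{(\mu\nu)}R^{(\mu\nu)}$.

\end{document}
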